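\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\cat}{cat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Manifolds of small category in a cobordism class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lusternik--Schnirelmann category of a closed manifold is at least the number of factors in any of its non-zero Stiefel--Whitney numbers. We prove that this bound is attained in every unoriented cobordism class of dimension $n$, up to an additive error of $\lceil\log_2(n+3)\rceil$. In particular, every even dimension $n$ contains a manifold with odd Euler characteristic and category $O(\log n)$, and this order is optimal for almost all $n$. We also show that a mod $2$ homology class of degree $n$ in a space of category $c$ is represented by a manifold of category at most $c+\lceil\log_2(n+2)\rceil$, which for $c=1$ is best possible to within $2$. Whether the logarithmic error is needed for cobordism classes is left open.
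\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lusternik--Schnirelmann category} $\cat X$ of a space $X$ is the least $c$ such that $X$ is covered by $c+1$ open sets, each contractible in $X$. A sphere has category $1$, and a connected $n$-manifold has category at most $n$. Any product of more than $\cat X$ cohomology classes of positive degree is zero.

By Thom's theorem \cite{Thom}, the class of a manifold in the unoriented cobordism ring $\N_*$ is determined by its Stiefel--Whitney numbers. Since these are evaluations of products, a cobordism class bounds the category of all its members from below. We ask how small the category can actually be made. The two quantities to be compared are the following.

\begin{df}
Let $\beta\in\N_n$ with $n>0$. We write $\cat\beta$ for the least category of a connected manifold in the class $\beta$. The \emph{length} $\ell(\beta)$ is the largest $r$ for which some number $w_{i_1}\cdots w_{i_r}[\beta]$ with all $i_j>0$ is non-zero. We set $\ell(0)=0$.
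\end{df}

Clearly $\ell(\beta)\le\cat\beta$. The familiar representatives can be very far from this bound. For example, $(\RP^2)^{2^j}$ has category $2^{j+1}$, while its cobordism class has length $2$. Our main result says that the length determines the least category up to a logarithm of the dimension.

\begin{thm}[Theorem \ref{main2}]\label{main}
For every $\beta\in\N_n$ with $n>0$,
\[
\ell(\beta)\le\cat\beta\le\ell(\beta)+\lceil\log_2(n+3)\rceil .
\]
\end{thm}

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Together with a vanishing result for Wu classes, Theorem \ref{main} gives the following.

\begin{thm}[Corollary \ref{euler2}]\label{euler}
Let $n>0$ be even. The least category of a connected $n$-manifold with odd Euler characteristic lies between $2\alpha(n)$ and $2\alpha(n)+\lceil\log_2(n+3)\rceil$.
\end{thm}

Similarly, for $n\ne1,3$ the least category of a non-bounding $n$-manifold lies between $\alpha(n)$ and $3\log_2n+4$. On a set of integers of density one we have $\alpha(n)\sim\frac12\log_2n$, so there both minima have order exactly $\log n$. A further consequence is that, for any fixed manifold $M$, the $m$-th power of $M$ is cobordant to a manifold of category $O(\log m)$.

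Thom also proved that every mod $2$ homology class is the image of the fundamental class of a manifold. Our method controls the category of that manifold, and here the logarithm cannot be removed.

\begin{thm}[Theorem \ref{steenrod2} and Proposition \ref{sharp}]\label{steenrod}
Let $X$ be a path-connected space of category at most $c$, and let $n>0$. Every class in $H_n(X;\F)$ is represented by a map from a connected $n$-manifold of category at most $c+\lceil\log_2(n+2)\rceil$. For $c=1$ and every $n\ge3$, this bound cannot be lowered by more than $2$.
\end{thm}

The proofs rest on a space of category at most $k$ whose Thom spectrum receives a map, non-trivial on the bottom cell, from the $(2^{k+1}-2)$-skeleton of the mod $2$ Eilenberg--MacLane spectrum. It turns homology classes into bordism classes at a cost of $k$ in category. Surgery then costs one more.

The cobordism properties of manifolds of small category were studied by Mielke \cite{Mielke} and Singh \cite{Singh}, who found restrictions on the dimensions in which such a manifold can fail to bound. Peterson \cite{Peterson} deduced from Wood's theorem on the hit problem \cite{Wood} that $\ell(\beta)\ge\alpha(n)$ for every non-zero $\beta\in\N_n$. Floyd \cite{Floyd} studied the parallel question for the number of cells. These results are all obstructions. We know of no earlier construction that comes close to them in general dimensions: the projective spaces, Milnor hypersurfaces and Dold manifolds that generate $\N_*$ have category at least half their dimension. The homotopy theory we use comes from the work of Mitchell and Priddy \cite{MP} on the Steinberg idempotent. The summands of Thom spectra in Section \ref{secthom} were studied by Mitchell \cite{Mitchell} and Takayasu \cite{Takayasu}.

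Theorem \ref{main} falls short of an exact formula. We do not know whether $\cat\beta-\ell(\beta)$ is bounded. For instance, for the class of $(\RP^2)^{2^j}$ with $j\ge1$, our results place $\cat\beta$ between $2$ and $j+4$.

\subsubsection*{Conventions}
Manifolds are smooth and closed. Homology and cohomology have coefficients in $\F$. We write $H$ for the mod $2$ Eilenberg--MacLane spectrum, $\mathcal A$ for the Steenrod algebra, and $\m$ for the ideal $(w_1,w_2,\dots)\subset H^*(BO)$.

\section{Preliminaries}

We collect what we need about category, Thom spectra and the Steinberg idempotent.

\subsection{Category of maps}

Let $K$ be a finite simplicial complex and $Y$ a path-connected space. A map $f\colon K\to Y$ has $\cat f\le c$ if $K$ is covered by $c+1$ open sets on each of which $f$ is null-homotopic. We have $\cat f\le\cat Y$, and composing $f$ with another map on either side does not increase its category. A general reference is \cite{CLOT}.

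\begin{lem}\label{maps}
\begin{enumerate}[(i)]
\item If $\cat f\le c$, then $f$ factors through a finite connected complex of category at most $c$.
\item A map $(f_1,f_2)\colon K\to Y_1\times Y_2$ has category at most $\cat f_1+\cat f_2$.
\end{enumerate}
\end{lem}

\begin{proof}
After subdivision, $K$ is a union of subcomplexes $A_0,\dots,A_c$ on which $f$ is null-homotopic. Attach a cone on each $A_i$ and identify the cone points. The map $f$ extends over the resulting complex, which is connected and is a union of $c+1$ contractible subcomplexes. This proves (i). Part (ii) follows from (i) and the product inequality $\cat(B_1\times B_2)\le\cat B_1+\cat B_2$ for finite connected complexes.
\end{proof}

\begin{df}
A class $z\in H_n(Y)$ has \emph{level} at most $c$ if $z=g_*z'$ for some map $g\colon K\to Y$ from a finite complex with $\cat g\le c$, and some $z'\in H_n(K)$.
\end{df}

This is a form of the Toomer invariant. Taking disjoint unions shows that the classes of level at most $c$ form a subgroup. If $\cat Y\le c$, this subgroup is all of $H_n(Y)$.

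\subsection{Thom spectra}

For a map $\xi\colon K\to BO$ we write $M\xi$ for the Thom spectrum, with Thom class in degree $0$. By the Pontryagin--Thom theorem, $\pi_n(M\xi)$ is the bordism group of $n$-manifolds $M$ together with a map $M\to K$ and a homotopy from its composite with $\xi$ to the stable normal bundle $\nu_M$. The Thom spectrum of an external Whitney sum is the smash product of the Thom spectra.

Under the Thom isomorphism, the Hurewicz image of $\beta=[M]\in\pi_n(MO)$ is
\[
h(\beta)=(\nu_M)_*[M]\in H_n(BO).
\]
The self-map of $BO$ that exchanges tangent and normal bundles preserves $\m$ and hence its powers. Therefore
\begin{equation}\label{lengthm}
\ell(\beta)\le c\quad\Longleftrightarrow\quad h(\beta)\text{ annihilates }\m^{c+1}.
\end{equation}

\subsection{The Steinberg idempotent}

The group $GL_k=GL_k(\F)$ acts on $P=\F[x_1,\dots,x_k]$ by linear substitutions, where $|x_i|=1$. Let $\bar\Sigma\in\F[GL_k]$ be the sum of all permutations of the variables. Let $\bar B$ be the sum of all substitutions of the form $x_i\mapsto x_i+u_i$ with $u_i\in\langle x_1,\dots,x_{i-1}\rangle$. Put $\varepsilon=\bar\Sigma\bar B$. We use two facts.

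\begin{enumerate}[(a)]
\item The element $\varepsilon$ is the reduction of an idempotent of $\Z_{(2)}[GL_k]$ (Steinberg; see \cite{MP}).
\item The Poincar\'e series of $\varepsilon P$ is
\begin{equation}\label{series}
t^{2^k-1-k}\prod_{i=1}^k\frac1{1-t^{2^i-1}} .
\end{equation}
This is due to Mitchell and Priddy \cite{MP}. It counts the multiplicities of the Steinberg module in $P$.
\end{enumerate}

Let $\Delta_i$ be the product of all non-zero linear forms in $x_1,\dots,x_i$, with $\Delta_0=1$. Then $\Delta_k$ is $GL_k$-invariant of degree $2^k-1$. It equals the Moore determinant $\det\bigl(x_j^{2^{i-1}}\bigr)_{1\le i,j\le k}$.

\section{Small category forces Wu classes to vanish}

This section proves the lower bounds. The total Wu class $v=1+v_1+v_2+\cdots$ is defined in $H^*(BO)$ by $Sq(v)=w$. On an $n$-manifold it satisfies $Sq^my=v_my$ for all $y\in H^{n-m}$; see \cite{MS}.

\begin{prop}\label{wu}
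The class $v_m$ lies in $\m^{\alpha(m)}$. In particular, it vanishes on every manifold of category less than $\alpha(m)$.
\end{prop}

\begin{proof}
Write $w=\prod(1+x_i)$. Then $v=\prod(1+x_i+x_i^2+x_i^4+\cdots)$. Let $C(x)\in\Z[[x]]$ be the Catalan series, defined by $C=1+xC^2$. It satisfies
\[
C(x)^{-1}=1-xC(x)\equiv1+x+x^2+x^4+\cdots\pmod2,
\]
\[
\log C(x)=\sum_{j\ge1}\frac1{2j}\binom{2j}jx^j .
\]
Let $\sigma_j$ and $p_j$ be the elementary symmetric functions and the power sums of the $x_i$. Then $v$ is the reduction modulo $2$ of the integral series
\[
\tilde v=\prod_iC(x_i)^{-1}=\prod_{j\ge1}\exp(-L_j),\qquad L_j=\frac12\binom{2j}j\frac{p_j}j .
\]

Let $\nu_2$ be the $2$-adic valuation. Define a valuation $\mu$ on $\mathbb Q[\sigma_1,\sigma_2,\dots]$ by $\mu(a\,\sigma_{i_1}\cdots\sigma_{i_r})=\nu_2(a)+r$, taking the minimum over the monomials of a polynomial. Up to sign, $p_j/j$ is the part of degree $j$ of
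\[
\sum_{r\ge1}(-1)^{r-1}\frac{(\sigma_1+\sigma_2+\cdots)^r}r .
\]
Since $r-\nu_2(r)\ge1$, we get $\mu(p_j/j)\ge1$. As $\nu_2\binom{2j}j=\alpha(j)$, it follows that $\mu(L_j)\ge\alpha(j)$. Using $\nu_2(a!)=a-\alpha(a)$, we obtain
\[
\mu(L_j^a/a!)\ge a\,\alpha(j)-a+\alpha(a)\ge\alpha(a)\alpha(j)\ge\alpha(aj).
\]
The function $\alpha$ is subadditive, so the part of $\tilde v$ of degree $m$ has valuation at least $\alpha(m)$. Hence every monomial that occurs in it with an odd coefficient has at least $\alpha(m)$ factors.
\end{proof}

The first application is to the Euler characteristic. Hoekzema \cite{Hoekzema} obtains a parity theorem in the same way from a different hypothesis, the vanishing of the low Stiefel--Whitney classes.

\begin{cor}\label{eulerlower}
If an $n$-manifold $M$ with $n>0$ has odd Euler characteristic, then $\ell([M])\ge2\alpha(n)$.
\end{cor}

\begin{proof}
The dimension is even, say $n=2m$. Modulo $2$ we have $\chi(M)=w_n[M]=v_m^2[M]$. By Proposition \ref{wu}, $v_m^2$ lies in $\m^{2\alpha(m)}$, and $\alpha(m)=\alpha(n)$.
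\end{proof}

The second application shows that Theorem \ref{steenrod} is nearly optimal.

\begin{prop}\label{sharp}
For every $n\ge3$ there are a finite complex $X$ of category $1$ and a class $z\in H_n(X)$ such that every connected manifold representing $z$ has category at least $\lfloor\log_2(n+1)\rfloor$.
\end{prop}

\begin{proof}
Put $j=\lfloor\log_2(n+1)\rfloor-1$ and $m=2^j-1$, so that $n-2m\ge1$. The complex $X=S^{n-2m}\wedge(\RP^2)^{\wedge m}$ is a suspension. Let $y\in H^{n-m}(X)$ be its bottom class and $z\in H_n(X)$ its top class. The Cartan formula gives $\langle Sq^my,z\rangle=1$. If $f\colon M\to X$ represents $z$, then $v_m\cdot f^*y\ne0$. By Proposition \ref{wu}, some product of at least $j+1$ classes of positive degree is non-zero in $H^*(M)$.
\end{proof}

For $c=1$ the upper bound in Theorem \ref{steenrod} equals $\lfloor\log_2(n+1)\rfloor+2$, so the two bounds differ by $2$.

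\section{Surgery and category}

We now reduce the construction of manifolds of small category to a problem about their normal bundles. The first lemma uses Kolmogorov's trick of covering a space several times over, which was applied to category by Dranishnikov \cite{Dranishnikov}.

\begin{lem}\label{fibre}
Let $M$ be a connected $n$-manifold, and let $g\colon M\to B$ be a map to a path-connected space with $\cat g\le c$. Suppose that the homotopy fibre of $g$ is $(r-1)$-connected, where $r\ge1$ and $n<2r+c$. Then $\cat M\le c+1$.
\end{lem}

\begin{proof}
Let $U_0,\dots,U_c$ be an open cover of $M$ such that $g$ is null-homotopic on each $U_i$. The sets $Z_i=M\setminus\bigcup_{j\ne i}U_j$ are closed and pairwise disjoint, and $Z_i\subset U_i$. Choose pairwise disjoint open sets $W_i$ with $Z_i\subset W_i\subset U_i$, and put $U_{c+1}=\bigcup W_i$. Then $g$ is null-homotopic on $U_{c+1}$, and every point lies in at least two of $U_0,\dots,U_{c+1}$. Triangulate $M$ so finely that every simplex lies in two of these sets. Let $A_i$ be the union of the simplices contained in $U_i$.

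Choose a CW model $F$ for the homotopy fibre with one vertex and no other cells of dimension less than $r$. By attaching cells of positive dimension to $F$, extend the map $F\to M$ to a homotopy equivalence $M'\to M$. Let $\phi\colon M\to M'$ be a homotopy inverse. Since $g|A_i$ is null-homotopic, the inclusion of $A_i$ lifts up to homotopy to $F$. By homotopy extension, $\phi$ is homotopic to a map $\phi_i$ with $\phi_i(A_i)\subset F$.

The map $(\phi_0,\dots,\phi_{c+1})$ takes values in the subcomplex $Z\subset(M')^{c+2}$ of points with at least two coordinates in $F$. A product cell of $Z$ in which no factor is the vertex has dimension at least $2r+c>n$. By cellular approximation, the map is therefore homotopic to a map $(\psi_0,\dots,\psi_{c+1})$ such that at every point of $M$ some $\psi_i$ takes the value of the vertex. The inverse images under the $\psi_i$ of a contractible open neighbourhood of the vertex cover $M$. The homotopy equivalence $\phi$ is null-homotopic on each of these $c+2$ sets.
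\end{proof}

\begin{prop}\label{surgery}
Let $M$ be a manifold of dimension $n\ge4$, and let $f\colon M\to X$ be a map to a path-connected space. Suppose that $(f,\nu_M)\colon M\to X\times BO$ has category at most $c$, where $c\ge2$. Then $(M,f)$ is bordant to a pair $(M',f')$ with $M'$ connected and $\cat M'\le c+1$.
\end{prop}

\begin{proof}
By Lemma \ref{maps}, the map $(f,\nu_M)$ factors as $M\to B\to X\times BO$ with $B$ a finite connected complex of category at most $c$. This gives $M$ a normal $B$-structure. Put $r=\lfloor n/2\rfloor$. By surgery below the middle dimension \cite{Kreck}, $M$ is bordant over $B$ to a manifold $M'$ for which the map $M'\to B$ is $r$-connected. This map has category at most $c$, and its homotopy fibre is $(r-1)$-connected. Since $n\le2r+1<2r+c$, Lemma \ref{fibre} applies. A bordism over $B$ is in particular a bordism over $X$.
\end{proof}

The next lemma translates length into level.

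\begin{lem}\label{level}
If $z\in H_n(BO)$ annihilates $\m^{c+1}$, then $z$ has level at most $c$.
\end{lem}

\begin{proof}
We first treat $BSO$, and write $\m_0\subset H^*(BSO)$ for the augmentation ideal. Let $B_0\subset B_1\subset\cdots$ be Milnor's filtration of the classifying space of $SO$, so that $\cat B_i\le i$. Let $F^{i+1}$ be the kernel of $H^*(BSO)\to H^*(B_i)$. This filtration comes from a spectral sequence of algebras \cite{RS}
\[
E_2=\operatorname{Ext}_{H_*(SO)}(\F,\F)\Longrightarrow H^*(BSO).
\]
The Pontryagin ring $H_*(SO)$ is exterior on one generator in each positive degree \cite[Section 3.D]{Hatcher}. Hence $E_2$ is polynomial on generators of filtration $1$ and total degrees $2,3,\dots$. It has the same Poincar\'e series as $H^*(BSO)$, so the spectral sequence collapses. The associated graded ring is thus generated in filtration $1$, which gives $F^i=\m_0^i$. By duality, a homology class that annihilates $\m_0^{i+1}$ comes from $H_*(B_i)$.

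Now use the splitting $BO\simeq\RP^\infty\times BSO$ to write $z=\sum_j[\RP^j]\times z_j$. The hypothesis implies that $z_j=0$ for $j>c$, and that $z_j$ annihilates $\m_0^{c-j+1}$ for $j\le c$. The $j$-th summand therefore comes from $\RP^j\times B_{c-j}$. It has level at most $c$ by Lemma \ref{maps}(ii).
\end{proof}

\section{A Thom spectrum over a product of suspensions}\label{secthom}

Let $Q=\Sigma(\RP^\infty_+)$, a space of category $1$. Let $\eta\colon Q\to BO$ be adjoint to the map $\RP^\infty\to O$ that sends a line to the reflection reversing it, and put $T=M\eta$. Then $T^{\wedge k}$ is a Thom spectrum over $Q^k$. We first give a second description of $T$, which is well known. Let $L$ be the tautological line bundle over $\RP^\infty$.

\begin{lem}\label{T}
There is an equivalence $T\simeq\Sigma(\RP^\infty)^{-L}$. This spectrum is $2$-local.
\end{lem}

\begin{proof}
The Thom spectrum of the bundle over $\Sigma(K_+)$ with clutching function $g\colon K\to O$ is the cofibre of $1-Jg\colon\Sigma^\infty K_+\to S^0$. Here $Jg$ is the stable cohomotopy class of the family of self-maps of the sphere defined by $g$. In our case $Jg$ is the class of the fibrewise map $-1\colon S^L\to S^L$. It is the Borel construction on the $C_2$-map $-1\colon S^\sigma\to S^\sigma$, where $\sigma$ is the sign representation. This map has degree $-1$, and degree $1$ on fixed points, so it equals $1-[C_2]$ in the Burnside ring $\pi_0^{C_2}(S^0)$. Hence $1-Jg$ is the transfer $\Sigma^\infty\RP^\infty_+\to S^0$.

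Taking homotopy orbits in the cofibre sequence $S^{-\sigma}\to S^0\to(C_2)_+$ identifies the fibre of the transfer with $(\RP^\infty)^{-L}$. Finally, the transfer becomes an equivalence after inverting $2$.
\end{proof}

The Steenrod algebra acts on $P[\Delta_k^{-1}]$ and commutes with $GL_k$. We consider the class
\[
\omega=(x_1\cdots x_k)^{-1}\in\Delta_k^{-1}P .
\]
The next two lemmas are in essence contained in \cite{MP,Mitchell}. We prove them in the form we need.

\begin{lem}\label{fixed}
We have $\varepsilon\omega=\omega$.
\end{lem}

\begin{proof}
Let $W=\langle x_1,\dots,x_{i-1}\rangle$. The polynomial $\prod_{u\in W}(t+u)$ is additive in $t$. Its derivative is the constant $\Delta_{i-1}$, and its value at $x_i$ is $\Delta_i/\Delta_{i-1}$. Its logarithmic derivative gives $\sum_{u\in W}(x_i+u)^{-1}=\Delta_{i-1}^2/\Delta_i$. Therefore
\[
\bar B\omega=\prod_{i=1}^k\frac{\Delta_{i-1}^2}{\Delta_i}=\frac{\Delta_1\cdots\Delta_{k-1}}{\Delta_k}.
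\]

It remains to show that $\bar\Sigma(\Delta_1\cdots\Delta_{k-1})=\Delta_k\omega$. This is clear for $k=1$. Let $\Delta^{(j)}$ be the product of the non-zero linear forms in the variables other than $x_j$. By induction on $k$, the permutations that send $x_k$ to $x_j$ contribute $\Delta^{(j)}\cdot\Delta^{(j)}x_j\omega$. Expanding the Moore determinant along its first row gives $\sum_jx_j(\Delta^{(j)})^2=\Delta_k$, as required.
\end{proof}

\begin{lem}\label{basis}
The classes $Sq^I\omega$, where $I$ runs over the admissible sequences of length at most $k$, form a basis of $\varepsilon(\Delta_k^{-1}P)$.
\end{lem}

\begin{proof}
These classes lie in $\varepsilon(\Delta_k^{-1}P)$ by Lemma \ref{fixed}. By \eqref{series}, that space has Poincar\'e series $t^{-k}\prod_{i=1}^k(1-t^{2^i-1})^{-1}$. The product is also the generating function for admissible sequences of length at most $k$. It therefore suffices to prove linear independence.

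Write $I=(i_1,\dots,i_k)$ with $i_s\ge2i_{s+1}\ge0$. We claim that the lexicographically leading monomial of $Sq^I\omega$ is $x_1^{i_1-1}\cdots x_k^{i_k-1}$. We may assume $i_1>0$. Put $\omega'=x_1\omega$. The Cartan formula gives
\[
Sq^I\omega=\sum_{0\le J\le I}Sq^J(x_1^{-1})\,Sq^{I-J}(\omega').
\]
Let $J\ne0$ have last non-zero entry $j_s$. Then $Sq^{j_s}(x_1^{-1})=x_1^{j_s-1}$. By instability, each of the remaining $s-1$ operations either kills this class or at most doubles its degree. So the exponent of $x_1$ in a non-zero term is at most
\[
2^{s-1}(j_s-1)\le i_1-2^{s-1}\le i_1-1,
\]
with equality throughout only for $J=(i_1,0,\dots,0)$. The term $J=0$ has exponent $-1$. Thus the highest power of $x_1$ is $x_1^{i_1-1}$, with coefficient $Sq^{(i_2,\dots,i_k)}\omega'$. The claim follows by induction on $k$, and distinct sequences give distinct leading monomials.
\end{proof}

\begin{prop}\label{key}
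For every $k\ge1$ there are a spectrum $D$ and a map $D\to T^{\wedge k}$ with the following property. Let $\iota\colon D\to H$ be the pullback of the Thom class. For every connective spectrum $Y$, the homomorphism
\[
\iota_*\colon\pi_n(Y\wedge D)\longrightarrow H_n(Y)
\]
is surjective for $n\le2^{k+1}-2$ and bijective for $n\le2^{k+1}-3$.
\end{prop}

\begin{proof}
Let $V=(\Z/2)^k$, and let $\bar\rho$ be its reduced regular representation, the sum of all non-trivial real characters. This representation extends to $V\rtimes GL_k$, so $GL_k$ acts on the Thom spectrum $BV^{-\bar\rho}$. The cohomology of this spectrum is $\Delta_k^{-1}P$, as a module over both $\mathcal A$ and $GL_k$.

Let $L_1,\dots,L_k$ be the coordinate characters. The inclusion $L_1\oplus\cdots\oplus L_k\subset\bar\rho$ and Lemma \ref{T} give a map
\[
\Sigma^kBV^{-\bar\rho}\longrightarrow\Sigma^kBV^{-(L_1\oplus\cdots\oplus L_k)}\simeq T^{\wedge k},
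\]
under which the Thom class pulls back to the $k$-fold suspension of $\omega$. The target is $2$-local, so we may localise the source at $2$. The Steinberg idempotent then splits off a summand $D$ of the source, whose inclusion induces the projection $\varepsilon$ in cohomology. We restrict the map to $D$.

By Lemma \ref{fixed}, the class $\iota$ is the suspension of $\omega$. Every admissible sequence of degree less than $2^{k+1}-1$ has length at most $k$. So by Lemma \ref{basis}, the map $\iota^*\colon\mathcal A\to H^*(D)$ is surjective, and it is bijective in degrees below $2^{k+1}-1$. The cofibre of $\iota$ therefore has no mod $2$ homology below degree $2^{k+1}-1$. It is bounded below and of finite type over $\Z_{(2)}$, so it has no homotopy below that degree. The same holds after smashing with $Y$, and the long exact sequence finishes the proof.
\end{proof}

\section{Proofs of the main theorems}

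We now combine the previous two sections. In dimensions $n\le3$ both upper bounds below are at least $n$, and so hold for any connected representative. We therefore assume $n\ge4$ in the two proofs.

\begin{thm}\label{main2}
For every $\beta\in\N_n$ with $n>0$, we have $\ell(\beta)\le\cat\beta\le\ell(\beta)+\lceil\log_2(n+3)\rceil$.
\end{thm}

\begin{proof}
The first inequality is the cup-length bound. For the second, put $c=\ell(\beta)$ and $k=\lceil\log_2(n+3)\rceil-1$. Then $k\ge2$ and $n\le2^{k+1}-3$. Let $D$ be as in Proposition \ref{key}. That proposition, applied to the sphere spectrum, shows that $\pi_0D=\Z/2$. Let $u$ be the generator. The composite
\[
S^0\xrightarrow{\ u\ }D\longrightarrow T^{\wedge k}\longrightarrow MO
\]
detects the Thom class, so it is the unit of $MO$.

By \eqref{lengthm} and Lemma \ref{level}, there are a finite complex $K$, a map $\xi\colon K\to BO$ with $\cat\xi\le c$, and a class $z\in H_n(K)\cong H_n(M\xi)$ with $\xi_*z=h(\beta)$. Choose $y\in\pi_n(M\xi\wedge D)$ with $\iota_*y=z$. The image of $y$ in $\pi_n(MO\wedge D)$ and the class $\beta\wedge u$ are both sent to $h(\beta)$ by $\iota_*$. Since $\iota_*$ is injective in this degree, they are equal. Hence the composite
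\[
\pi_n(M\xi\wedge D)\longrightarrow\pi_n(M\xi\wedge T^{\wedge k})\longrightarrow\pi_n(MO\wedge MO)\longrightarrow\pi_n(MO)
\]
sends $y$ to $\beta\cdot1=\beta$.

The spectrum $M\xi\wedge T^{\wedge k}$ is the Thom spectrum of $\xi\oplus\eta\oplus\cdots\oplus\eta$ over $K\times Q^k$. So $\beta$ contains a manifold $M$ whose normal bundle is classified by a composite
\[
M\longrightarrow K\times Q^k\xrightarrow{\ \xi\times\eta^k\ }BO^{k+1}\xrightarrow{\ \oplus\ }BO .
\]
By Lemma \ref{maps}(ii), $\cat\nu_M\le c+k$. Proposition \ref{surgery}, with $X$ a point, provides a connected manifold in $\beta$ of category at most $c+k+1$.
\end{proof}

\begin{thm}\label{steenrod2}
Let $X$ be path-connected, and let $z\in H_n(X)$ have level at most $c$, where $n>0$. Then $z$ is represented by a map from a connected manifold of category at most $c+\lceil\log_2(n+2)\rceil$.
\end{thm}

\begin{proof}
Put $k=\lceil\log_2(n+2)\rceil-1$, so that $k\ge2$ and $n\le2^{k+1}-2$. Write $z=g_*z'$, where $g\colon K\to X$ has category at most $c$. By Proposition \ref{key}, $z'$ lifts to $\pi_n(K_+\wedge D)$. The image of this lift in $\pi_n(K_+\wedge T^{\wedge k})$ is represented by a manifold $M$ with a map to $K\times Q^k$, whose normal bundle is pulled back from $Q^k$. Since $\iota$ is the pullback of the Thom class, $[M]$ maps to $z'$ in $H_n(K)$.

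Let $f\colon M\to X$ be the composite with $g$. Then $f_*[M]=z$, and $(f,\nu_M)$ has category at most $c+k$. The result follows from Proposition \ref{surgery}, because bordant maps represent the same homology class.
\end{proof}

To apply Theorem \ref{main2} we need classes of small length. Powers provide them.

\begin{lem}\label{powers}
We have $\ell(\beta\gamma)\le\ell(\beta)+\ell(\gamma)$, and $\ell(\beta^m)\le\alpha(m)\,\ell(\beta)$ for all $m\ge1$.
\end{lem}

\begin{proof}
The first inequality follows from the Whitney sum formula. By the same formula,
\[
w_{i_1}\cdots w_{i_r}[\beta^2]=\sum_{a_j+b_j=i_j}w_{a_1}\cdots w_{a_r}[\beta]\cdot w_{b_1}\cdots w_{b_r}[\beta].
\]
The terms cancel in pairs under the exchange of $a$ and $b$, except for a possible term with $a_j=b_j=i_j/2$ for all $j$. Hence $\ell(\beta^2)\le\ell(\beta)$. Now write $m$ as a sum of $\alpha(m)$ powers of $2$.
\end{proof}

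With Theorem \ref{main2}, this gives
\[
\cat(\beta^m)\le\alpha(m)\,\ell(\beta)+\lceil\log_2(mn+3)\rceil
\]
for $\beta\in\N_n$, which is $O(\log m)$ for fixed $\beta$.

\begin{cor}\label{euler2}
Let $n>0$.
\begin{enumerate}[(i)]
\item If $n$ is even, the least category of a connected $n$-manifold with odd Euler characteristic lies between $2\alpha(n)$ and $2\alpha(n)+\lceil\log_2(n+3)\rceil$.
\item If $n\ne1,3$, the least category of a connected non-bounding $n$-manifold lies between $\alpha(n)$ and $3\log_2n+4$.
\end{enumerate}
\end{cor}

\begin{proof}
The lower bound in (i) is Corollary \ref{eulerlower}. The class of $(\RP^2)^{n/2}$ has length at most $2\alpha(n)$ by Lemma \ref{powers}. All of its members have odd Euler characteristic, because the parity is a Stiefel--Whitney number. Theorem \ref{main2} gives the upper bound.

The lower bound in (ii) is the inequality $\ell(\beta)\ge\alpha(n)$ of Peterson and Wood \cite{Peterson,Wood}. For the upper bound, use $(\RP^2)^{n/2}$ if $n$ is even. If $n\ge5$ is odd, use $SU(3)/SO(3)\times(\RP^2)^{(n-5)/2}$. The only non-zero Stiefel--Whitney number of $SU(3)/SO(3)$ is $w_2w_3$, and $\N_*$ is a polynomial ring, so this product does not bound. In both cases the length is at most $2\log_2n+2$ by Lemma \ref{powers}. Since $\lceil\log_2(n+3)\rceil\le\log_2n+2$, Theorem \ref{main2} completes the proof.
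\end{proof}

\end{document}
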